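# Answer Enumeration with Local Functionality: Dichotomies for Complete and Partial Answers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lutz and Przybyłko gave conditions under which ontology-mediated conjunctive queries with functional roles admit enumeration with linear preprocessing and constant delay. We extend enumeration to Horn-$\mathcal{ALCHIQ}$, where functionality may be local, by testing acyclicity separately for each way in which the query can match. For connected, self-join free queries without role inclusions we obtain dichotomies, closing the gap that was left for minimal partial answers. For $\mathcal{ELIF}$, constant memory then suffices in all tractable cases. The lower bounds rest on established assumptions when the data may use all concept names. For restricted data schemas they use a hypothesis on star joins, which we show to be unavoidable. We also show that the earlier upper bound for partial answers fails for queries with self-joins, unless sparse Boolean matrices can be multiplied in linear time.

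---

An ontology-mediated query (OMQ) asks for the answers to a conjunctive query (CQ) that hold in all models of an ontology and a database. Lutz and Przybyłko (2022) began the study of enumerating these answers. They also introduced minimal partial answers, in which a wildcard stands for an object that must exist but has no name. The goal is constant delay after linear preprocessing. This defines the class $\mathsf{DelayC_{lin}}$, and its subclass $\mathsf{CD{\circ}Lin}$ allows only constant extra memory during enumeration.

Without ontologies, the tractable self-join free CQs are those that are acyclic and free-connex acyclic, subject to algorithmic assumptions (Bagan, Durand, and Grandjean 2007; Brault-Baron 2013). Under unary functional dependencies, the same test is applied to an extension $q^+$ of the query (Carmeli and Kröll 2020). Lutz and Przybyłko (2023), cited below as LP23, carried this over to the description logic $\mathcal{ELIHF}$. Their Theorem 1 places complete answers in $\mathsf{CD{\circ}Lin}$ if $q^+(\bar x^+)$ passes the test, where $\bar x^+$ is the closure of the answer variables under functional roles. Their Theorem 2 places minimal partial answers in $\mathsf{DelayC_{lin}}$ under the stronger condition that $q^+(\bar x)$ passes it. Their lower bounds apply only if $q^+(\bar x^+)$ fails. They name local functionality as an open problem.

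No condition on $q^+$ alone can close this gap. Let $\mathsf{versionOf}$ be functional and consider
$$q(x,y,z)=\mathsf{reviews}(x,u)\wedge\mathsf{wrote}(y,u)\wedge\mathsf{versionOf}(z,u).$$
Here $q^+(\bar x^+)$ passes the test and $q^+(\bar x)$ does not. If we add $\mathsf{Paper}\sqsubseteq\exists\mathsf{reviews}^-.\top$, then every answer still determines $u$, and enumeration is easy. If we instead add $\mathsf{Paper}\sqsubseteq\exists\mathsf{versionOf}^-.\top$, then the answers $(a,c,\ast)$ compute a Boolean matrix product.

We therefore attach a *skeleton* to each match of the query. It records the part of the query that is mapped to the data and the atoms that are functional there. Our results are as follows.

- If all skeletons that produce answers pass the test, then complete answers are in $\mathsf{CD{\circ}Lin}$ and minimal partial answers are in $\mathsf{DelayC_{lin}}$ (Theorem 1). This holds for all CQs and for Horn-$\mathcal{ALCHIQ}$, which has local and qualified functionality. It contains Theorem 1 of LP23.
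- For connected, self-join free CQs and ontologies without role inclusions, we obtain dichotomies with a decidable criterion (Theorem 4).
- For such CQs and $\mathcal{ELIF}$, minimal partial answers are tractable exactly if $q^+(K^+)$ passes the test for every set $K$ of positions that can hold the constants of an answer. They are then even in $\mathsf{CD{\circ}Lin}$ (Theorem 2 and Corollary 1).
- Theorem 2 of LP23 cannot hold as stated, under the assumption on matrix multiplication made in that paper (Theorem 3). Theorem 1 and Proposition 1 provide a replacement.

Several ingredients come from earlier work. Our chase, and the constants in our reductions, are adapted from LP23. Splitting a query by local functionality is suggested, without proof, in commented-out notes in the arXiv source of LP23. Deeds et al. (2026) use a similar splitting for partition constraints, and they classify CQs under general functional dependencies for combinatorial algorithms. Carmeli, Lutz, and Przybyłko (2026) study linear time evaluation under tuple-generating dependencies. These two papers concern databases that satisfy the constraints, and so involve neither anonymous objects nor partial answers.

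## 1 Preliminaries

A *role* $R$ is a role name $r$ or an inverse $r^-$. In facts and atoms, $r^-(c,d)$ means $r(d,c)$. A *Horn-$\mathcal{ALCHIQ}$ ontology* $\mathcal O$, always taken in normal form, is a finite set of inclusions
$$A_1\sqcap A_2\sqsubseteq B,\quad A\sqsubseteq\bot,\quad A\sqsubseteq\exists R.B,\quad \exists R.A\sqsubseteq B,\quad A\sqsubseteq({\le}1\,R\,B),\quad R\sqsubseteq S,$$
where $A,A_1,A_2,B$ are concept names or $\top$. The fifth form says that elements of $A$ have at most one $R$-successor in $B$. It is *unqualified* if $B=\top$, and it is written $\mathsf{func}(R)$ if $A=B=\top$. The last form is a *role inclusion (RI)*. In $\mathcal{ELIHF}$, $\bot$ is absent and all at-most restrictions have the form $\mathsf{func}(R)$. In $\mathcal{ELIF}$ there are also no RIs.

A *database* is a finite non-empty set of facts $A(c)$ and $r(c,d)$. Constants are interpreted as themselves.

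**Ontology-Mediated Queries.** An OMQ is a triple $Q=(\mathcal O,\Sigma,q)$. Here $q(\bar x)$ is a CQ with unary and binary atoms and distinct answer variables $\bar x$, and $\Sigma$ is a set of symbols from $\mathcal O$ and $q$. Inputs are $\Sigma$-databases that are satisfiable w.r.t. $\mathcal O$. We call $q$ *self-join free* if no role name occurs in it twice.

**Partial Answers.** A wildcard tuple consists of database constants and either the single wildcard $\ast$ or multi-wildcards $\ast_1,\ast_2,\dots$, numbered by first occurrence. We write $\bar c\preceq\bar d$ if $c_i=d_i$ whenever $d_i$ is a constant. For multi-wildcards we also require that $d_i=d_j$ implies $c_i=c_j$.

A wildcard tuple $\bar d$ is a *partial answer* if every model of $\mathcal O$ and the database admits a homomorphism $h$ from $q$ with $h(\bar x)\preceq\bar d$. It is *minimal* if it is $\preceq$-minimal among the partial answers, and *complete* if it has no wildcard. This gives three *modes*: complete answers, and minimal partial answers with either kind of wildcard. An *answer* is an answer in the mode under consideration.

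**Enumeration.** The OMQ is fixed. Constants in running times depend on it, and finite tables that depend only on it are built into the algorithm. We use the RAM model of Lutz and Przybyłko (2022), in which tables indexed by tuples of bounded length have constant access time.

We use *buffering*, as in the Cheater's Lemma of Carmeli and Kröll (2021). Suppose that, for every $j$, a process has found $j$ distinct results or has terminated by time $T+cj$. Then a queue turns it into an enumeration with constant delay after $O(T)$ preprocessing.

**Acyclic CQs.** A hypergraph is *acyclic* if it has a *join tree*: a tree on its edges in which the edges containing any given vertex form a subtree. Acyclicity is preserved by deleting vertices, and by adding or removing an edge that is contained in another edge.

A *diagram* $(p,F,K)$ consists of a conjunction $p$ of atoms, a set $K$ of its variables, and a set $F$ of *arrows* $u\to v$ between variables that share an atom. For a set $V$ of variables, $V^+$ is the set of variables reachable from $V$ along zero or more arrows. The hypergraph of the diagram has an edge $\beta^+$ for each atom $\beta$ and an edge $v^+$ for each variable $v$. The diagram is *good* if this hypergraph is acyclic and remains so when the edge $K^+$ is added.

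We write $q^+(K^+)$ for the diagram on $q$ that has an arrow $u\to v$ for each atom $R(u,v)$ with $\mathcal O\models\mathsf{func}(R)$. Theorem 1 of LP23 assumes precisely that $q^+(\bar x^+)$ is good.

**Lemma 1.** *A good diagram remains good if one (a) adds an arrow, (b) identifies two variables that share an atom, or (c) adds a fresh variable outside $K$, joined to an old one by a single atom without arrows.*

Proofs that are not given in the main text are in the appendix.

## 2 Upper Bounds

A *type* is a set $t$ of concept names from $\mathcal O$ and $q$ whose conjunction $\sqcap t$ is satisfiable w.r.t. $\mathcal O$ and entails no further concept name. We regard $\top$ as a member of each type.

For each type $t$, fix a tree-shaped model $\mathcal T_t$ of $\mathcal O$ whose root satisfies exactly $t$ and which is universal. That is, $\mathcal T_t$ maps homomorphically into every model of $\mathcal O$, with the root sent to any prescribed element satisfying $t$. If $\mathcal O$ has no RIs, we choose $\mathcal T_t$ so that each edge carries a single fact.

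**Lemma 2.** *From a satisfiable database $D$ one can compute in linear time a database $\mathsf{ch}(D)\supseteq D$ with the same constants, in which the concept names of each constant $c$ form a type $\mathsf{tp}(c)$. Let $\mathcal U_D$ be obtained from $\mathsf{ch}(D)$ by attaching a fresh copy of $\mathcal T_{\mathsf{tp}(c)}$, with root $c$, to each constant $c$. Then:*

1. *$\mathcal U_D$ maps homomorphically into every model of $\mathcal O$ and $D$, fixing the constants.*
2. *$\mathcal U_D$ contains a model $\mathcal M_D\supseteq\mathsf{ch}(D)$ of $\mathcal O$.*
3. *If $\mathcal O$ has no RIs, then $\mathsf{ch}(D)$ and $D$ have the same role facts.*

The new elements of $\mathcal U_D$ are *nulls*. A *match* is a homomorphism $h$ from $q$ to $\mathcal U_D$. It *yields* the tuple obtained from $h(\bar x)$ by replacing nulls with wildcards, consistently in the multi-wildcard mode. By Point 1, this tuple is a partial answer. By Point 2, every partial answer lies above a tuple yielded by a match into $\mathcal M_D$. Hence every answer is yielded by such a match. A match is *relevant* if it yields an answer.

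Given a match $h$, let $\sim$ be the finest equivalence relation that relates $y$ and $y'$ whenever they share an atom and $h(y)$ is a null. All variables of a class $v$ are mapped into the tree of one constant. Let $\tau(v)$ be the type of that constant. The *skeleton* of $h$ is the following diagram on the classes.

- It has an atom $P_{\tau(v)}(v)$ for each class $v$. We interpret $P_t$ as the set of constants of type exactly $t$.
- It has an atom $r([y],[y'])$ for each atom $r(y,y')$ of $q$ such that $h(y)$ and $h(y')$ are constants.
- It has an arrow $u\to v$ if it has an atom $R(u,v)$ and $\mathcal O\models\sqcap\tau(u)\sqsubseteq({\le}1\,R\,\sqcap\tau(v))$.
- Its set $K$ consists of the classes of those answer variables that $h$ maps to constants.

We call $Q$ *tame* if the skeleton of every relevant match, on every input, is good. In the multi-wildcard mode we also require the following: if a relevant match sends two answer variables to the same null, then their classes are equal or both lie in $K^+$.

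**Example 1.** Let $q(x,y)=r(x,u)\wedge s(y,u)\wedge B(u)$ and $\Sigma=\{r,s,A_1,A_2\}$. Let $\mathcal O$ consist of $A_1\sqsubseteq B$, $A_2\sqsubseteq B$, $A_1\sqsubseteq({\le}1\,r^-\,\top)$ and $A_2\sqsubseteq({\le}1\,s^-\,\top)$. Every skeleton has the arrow $u\to x$ or the arrow $u\to y$, and either one makes it good. So $Q$ is tame, although no arrow is common to all skeletons. It ceases to be tame if $B$ is added to $\Sigma$.

**Theorem 1.** *Let $Q$ be an OMQ with a Horn-$\mathcal{ALCHIQ}$ ontology. If $Q$ is tame for complete answers, then these can be enumerated in $\mathsf{CD{\circ}Lin}$. If $Q$ is tame for minimal partial answers, with either kind of wildcard, then these can be enumerated in $\mathsf{DelayC_{lin}}$.*

The proof relies on the next lemma. Its first part is essentially due to Carmeli and Kröll (2020), and its second part is used for Theorem 2. A database *respects* an arrow $u\to v$ if, for some atom $R(u,v)$, every element satisfying the unary atoms of $u$ has at most one $R$-successor satisfying those of $v$.

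**Lemma 3.** *Let $(p,F,K)$ be good and let $E$ respect its arrows. Let $P$ be the set of restrictions to $K^+$ of homomorphisms from $p$ to $E$. Then $P$ can be enumerated in $\mathsf{CD{\circ}Lin}$. Given values for $K$, at most one member of $P$ extends them, and it can be found in constant time.*

*Given sets $G_v$ of elements, the same holds for the set of those members of $P$ that have no extension to a homomorphism $g$ with $g(v)\in G_v$ for some $v$.*

*Proof of Theorem 1.* The *profile* of a match $h$ consists of its skeleton, the set $N$ of variables that it maps to nulls, and a relation $\approx$ on $N$. Here $y\approx y'$ means that $h(y)$ and $h(y')$ are copies of the same node of the same tree $\mathcal T_t$. Relevant matches have finitely many profiles $\sigma$. For each of them, fix one relevant match $h_\sigma$ on some database.

Let $D$ be the input. Since $\mathsf{ch}(D)\subseteq\mathcal M_D$, it respects the arrows of every skeleton. Let $g$ be a homomorphism from the skeleton of $\sigma$ to $\mathsf{ch}(D)$. For a variable $y$, let $\hat g(y)$ be the copy, in the tree of $g([y])$, of the node of which $h_\sigma(y)$ is a copy. Then $\hat g$ is a match. Indeed, role atoms that avoid $N$ belong to the skeleton, and every other atom lies within one class $v$ and holds in $\mathcal T_{\tau(v)}$.

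From the restriction of $g$ to $K^+$ we form a tuple. Its entry for $x\notin N$ is $g([x])$, and its other entries are wildcards. In the multi-wildcard mode, $x$ and $x'$ get the same wildcard if $x\approx x'$ and their classes are equal, or lie in $K^+$ and have the same value under $g$. Such variables have the same image under $\hat g$, so the tuple is a partial answer. Let $P_\sigma$ be the set of these tuples.

Every answer lies in some $P_\sigma$. To see this, take a match that yields it, and let $g$ send each class to the constant into whose tree the class is mapped. The extra condition in the definition of tameness ensures that all equalities between wildcards are reproduced.

By Lemma 3, each $P_\sigma$ can be enumerated in $\mathsf{CD{\circ}Lin}$. It contains at most one tuple with given constant entries, and this tuple can be found in constant time.

*Complete answers.* The set of answers is $\bigcup_\sigma P_\sigma$. We enumerate a union $P\cup P'$ by the method of Durand and Strozecki (2011). Run through $P$, output each element that is not in $P'$, and output the next element of $P'$ in place of each element that is. At the end, output the rest of $P'$. This needs constant delay and constant memory, and it can be iterated over the finitely many $\sigma$.

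*Partial answers.* Run through the sets $P_\sigma$ in order of decreasing number of constant positions. For each tuple $\bar c$ encountered, compute in constant time the set $C$ of all tuples in $\bigcup_\sigma P_\sigma$ that have exactly the same constant entries as $\bar c$. Put each unmarked minimal element of $C$ into the output queue, and mark all tuples above it, including itself. There are boundedly many of these.

An answer can be marked only by itself. It is therefore queued exactly once, at the latest when it is encountered. Now let $\bar d\in C$ not be an answer, and take an answer $\bar e\prec\bar d$. Either $\bar e\in C$, or $\bar e$ has more constants and was encountered earlier. In both cases $\bar d$ is not queued.

The same argument shows that, once $\bar c$ has been processed, it lies above a queued answer. Each answer has boundedly many tuples above it, and each tuple is encountered boundedly often. Hence $\Omega(j)$ answers have been queued after $j$ tuples, and buffering gives constant delay. ∎

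Tameness follows from simple syntactic conditions.

**Proposition 1.** *If $q^+(\bar x^+)$ is good, then $Q$ is tame for complete answers. If, in addition, the answer variables induce a connected subquery, then $Q$ is tame in all modes.*

*Proof.* Let $h$ be a match. Contract the classes of $\sim$ and add the missing arrows. By Lemma 1, the skeleton becomes good when $K$ is replaced by the set $K'$ of classes of all answer variables. For complete answers, $K'=K$.

Now let the answer variables induce a connected subquery. If one of them is mapped to a constant, then every class in $K'$ contains such a variable, so again $K'=K$. Otherwise they form a single class and $K=\emptyset$, so acyclicity suffices. In both cases the condition for multi-wildcards holds. ∎

We next aim at constant memory for partial answers. Call $Q$ *plain* if $\mathcal O$ has no RIs and $q$ is connected and self-join free. The lower bounds of LP23 concern plain OMQs with $\mathcal{ELIF}$ ontologies. A set $K\subseteq\bar x$ *occurs* if, on some input, some minimal partial answer has constants in exactly the positions $K$.

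**Theorem 2.** *Let $Q$ be plain with an $\mathcal{ELIF}$ ontology. If $q^+(K^+)$ is good for every $K$ that occurs, then the minimal partial answers to $Q$ can be enumerated in $\mathsf{CD{\circ}Lin}$, with either kind of wildcard.*

For these OMQs, the hypothesis of Theorem 2 follows from that of Theorem 2 in LP23 (Appendix B). The first ontology in the introduction shows that it is strictly weaker.

View $q$ as a multigraph, so that loops and parallel atoms count as cycles. A set of variables is *convex* if it contains all cycles and all simple paths between its members. A non-empty convex set $S$ is connected. Each component of $q-S$ is a tree, joined to some $v\in S$ by exactly one atom, and we call it a *branch of $S$ at $v$*. The *hull* $H_K$ is the least convex set containing $K$.

**Lemma 4.** *Let $q$ be connected and self-join free. Let $\mathcal I$ consist of a set $C$, with arbitrary facts on it, and of trees hanging from elements of $C$, each tree edge carrying a single fact. If $h$ is a homomorphism from $q$ to $\mathcal I$, then $h^{-1}(C)$ is convex, and no two variables have the same image outside $C$.*

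*Proof.* The atoms of a simple path or a cycle have distinct role names, so its image is a walk that uses no fact twice. Once such a walk has crossed a tree edge, it cannot return. So it uses no tree edge if it is closed or has both ends in $C$. Both claims follow. ∎

If $Q$ is plain, the lemma applies to $\mathcal U_D$ with $C$ the set of constants. Hence no match repeats a null, and the two wildcard modes coincide up to the numbering of wildcards.

*Proof of Theorem 2.* Answers with different sets $K$ are distinct, so we treat each $K$ that occurs separately. Let $H=H_K$ and assume first that $H\ne\emptyset$. A match that sends $K$ to constants also sends $H$ to constants. In particular, $H\cap\bar x=K$. Contracting the branches of $H$ shows that the restriction of $q^+(K^+)$ to $H$ is good.

For $v\in H$, let $F_v$ be the set of constants at which the concept atoms of $v$ and all branches at $v$ can be matched. Let $G_v\subseteq F_v$ contain those at which this can be done with some answer variable of a branch sent to a constant.

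Both sets can be computed in linear time, by working up from the leaves of the branches and computing the analogous sets for each subtree. If a variable is sent to a constant $c$, then each of its children is sent to a neighbouring constant or to a null. In the second case the whole subtree of the child is sent to nulls, by Lemma 4. Whether this is possible depends only on $\mathsf{tp}(c)$.

Let $\bar c$ be a tuple with constants in exactly the positions $K$. It is a partial answer if and only if its constants extend to a homomorphism $g$ from $q|_H$ to $\mathsf{ch}(D)$ with $g(v)\in F_v$ for all $v$. It is then minimal if and only if no such $g$ has $g(v)\in G_v$ for some $v$. So we add the atoms $F_v(v)$ and apply the second part of Lemma 3.

If $H=\emptyset$, then $K=\emptyset$ and $q$ is a tree. The tuple of wildcards is an answer if and only if there is no other answer and $q$ has a match. A match either sends some variable to a constant or lies within one tree $\mathcal T_{\mathsf{tp}(c)}$. We test the first by rooting $q$ at each variable and computing the sets $F_v$, and the second by a table. ∎

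## 3 Lower Bounds

We use two assumptions from the literature.

- **(BMM)** Boolean matrices $M_1,M_2$, given as lists of their non-zero entries, cannot be multiplied in time $O(|M_1|+|M_2|+|M_1M_2|)$.
- **(HC)** For no $k\ge2$ can a hyperclique of size $k+1$ in a $k$-uniform hypergraph be detected in time linear in the number of edges.

For $k=2$, (HC) is the triangle conjecture. For $k\ge 3$, LP23 assume the stronger bound $n^{k+1-o(1)}$ for $n$ vertices. That form of the hyperclique conjecture has recently been refuted (Alman et al. 2026; Chan et al. 2026; Fischer 2026). To our knowledge, these results do not give linear time algorithms.

We first show that the hypothesis of Theorem 2 in LP23 is not sufficient. The example is that of their Theorem 4, with the direction of functionality reversed.

**Theorem 3.** *There is an OMQ with an $\mathcal{ELIF}$ ontology such that $q^+(\bar x)$ is acyclic and free-connex acyclic, but the minimal partial answers are not in $\mathsf{DelayC_{lin}}$ under (BMM). This holds for both kinds of wildcard.*

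*Proof.* Let $\mathcal O=\{A\sqsubseteq\exists f.\top,\ \mathsf{func}(f)\}$, $\Sigma=\{A,r_1,r_2\}$ and
$$q(x,z,y)=r_1(x,u_1)\wedge f(u_1,z)\wedge f(u_2,z)\wedge r_2(u_2,y).$$
The maximal edges of $q^+$ are $\{x,u_1,z\}$ and $\{y,u_2,z\}$. They form a join tree, and they still do when the edge $\{x,z,y\}$ is placed between them.

Given $M_1$ and $M_2$, store them as $r_1$ and $r_2$, and assert $A(b)$ for each inner index $b$ that appears. Each such $b$ gets its own null as an $f$-successor, so a match sends $u_1$ and $u_2$ to the same index. The answers are therefore the tuples $(a,\ast,c)$ with $(a,c)\in M_1M_2$. ∎

The proof in LP23 applies an algorithm that requires the database to split into pieces of bounded size sharing no nulls. The passage to $q^+$ destroys this property. Above, the null of $b$ is copied into the extension of every fact $r_1(a,b)$.

For restricted data schemas we need a further hypothesis. Let $M_1,\dots,M_k$ be binary relations with the same set of second components, and let $d_i(b)$ be the number of pairs $(a,b)\in M_i$. Put
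$$J=\{(b,a_1,\dots,a_k)\mid (a_i,b)\in M_i\text{ for all }i\},\qquad L=\sum_{j=1}^k\sum_b\prod_{i\ne j}d_i(b).$$
Let $J_j$ be the projection of $J$ that omits $a_j$, so that $L=\sum_j|J_j|$. The *star join* is the projection of $J$ that omits $b$.

- **(Star$_k$)** The star join cannot be enumerated with constant delay after $O(L)$ preprocessing.

(BMM) implies (Star$_2$). If (Star$_k$) fails, then $(k+1)$-cliques in graphs can be detected in time $O(n^k)$. This is evidence for $k=3$, but not for large $k$, where fast matrix multiplication already achieves that bound. The same difficulty arises for unions of star queries (Carmeli and Kröll 2021). In the manner of Bringmann and Carmeli (2022), we show in Proposition 3 that the hypothesis cannot be avoided.

Let $Q$ be plain, let $h$ be a relevant match, and let $K$ be the set of answer variables that $h$ sends to constants. An atom $R(u,v)$ within $H_K$ gives a *declared arrow* $u\to v$ if $\mathcal O$ contains some $A\sqsubseteq({\le}1\,R\,B)$ with $A\in\mathsf{tp}(h(u))$ and $B\in\mathsf{tp}(h(v))$. We call $h$ an *obstruction* if $H_K\neq\emptyset$ and the diagram consisting of $q|_{H_K}$, the declared arrows and $K$ is not good.

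**Theorem 4.** *Let $Q$ be plain and fix a mode. If $Q$ has no obstruction, then it is tame. If $Q$ has an obstruction, then its answers are not in $\mathsf{DelayC_{lin}}$ in each of the following cases:*

1. *$\Sigma$ contains all concept names of $\mathcal O$, and (HC) and (BMM) hold.*
2. *All at-most restrictions in $\mathcal O$ are unqualified, and (HC) and all (Star$_k$) hold.*

**Corollary 1.** *Let $Q$ be plain with an $\mathcal{ELIF}$ ontology. Under the assumptions of Case 1 or Case 2, the following are equivalent:*

- *$q^+(K^+)$ is good for every $K$ that occurs;*
- *the minimal partial answers are in $\mathsf{CD{\circ}Lin}$;*
- *the minimal partial answers are in $\mathsf{DelayC_{lin}}$.*

*Proof.* Suppose that $K$ occurs through a match $h$. If $h$ is not an obstruction, then $q^+(K^+)$ is good, by adding branches and arrows as in Lemma 1. Now apply Theorems 2 and 4. ∎

**Proposition 2.** *It is decidable whether a plain OMQ has an obstruction in a given mode.*

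**Proposition 3.** *If (Star$_k$) fails, then some plain OMQ with unqualified restrictions has an obstruction for complete answers, and yet these are in $\mathsf{DelayC_{lin}}$.*

The rest of this section proves Theorem 4. By Lemma 4, the skeleton of a match is either a single variable or the restriction of $q$ to a convex set containing $H_K$. If a relevant match is not an obstruction, then its skeleton arises from a good diagram by Lemma 1(c) and (a). The condition for multi-wildcards is vacuous. This proves the first claim.

Now let $h'$ be an obstruction on a database $D'$, with set $K$. In Case 1 we normalise it as follows.

**Lemma 5.** *In Case 1 we may assume that the constants of $D'$ are the variables in a convex set $S'$, that its role facts are the role atoms of $q|_{S'}$, and that $h'$ is the identity on $S'$ and sends all other variables to nulls.*

**The database.** Let $H$ be $H_K$ or $H_\emptyset$, with $|H|\ge2$, and let $p$ consist of the role atoms within $H$. An *instance* is a database $E$ of role facts whose elements are coloured by $H$, subject to two conditions.

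- Each fact $r(e,e')$ stems from an atom $r(u,v)$ of $p$, where $u,v$ are the colours of $e,e'$.
- For each atom $R(u,v)$ of $p$, every element of colour $u$ has an $R$-successor. It has exactly one if the atom gives a declared arrow $u\to v$.

We extend $E$ to a $\Sigma$-database $D=D(E)$ that locally looks like $D'$. For an element $e$ of colour $u$, put $\pi(e)=h'(u)$. Attach to $e$ a private copy of the tree of all walks $c_0R_1c_1\cdots R_jc_j$ in $D'$ such that:

- $c_0=\pi(e)$ and $j\le m$;
- $(R_{i+1},c_{i+1})\neq(R_i^-,c_{i-1})$ for all $i$;
- $(R_1,c_1)\neq(R,h'(v))$ for all atoms $R(u,v)$ of $p$.

Here $m$ is a constant fixed in Appendix C. The walk $c_0$ is identified with $e$, and a walk $w$ is joined to $wRc$ by an $R$-fact. Let $\pi$ send each walk to its last constant, and give every element $d$ the concept facts of $\pi(d)$ in $D'$. This takes time linear in the size of $E$.

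**Lemma 6.** *The database $D$ is satisfiable, and $\mathsf{tp}(e)=\mathsf{tp}(\pi(e))$ for all elements $e$ of $E$. Moreover:*

1. *$\pi$ extends to a homomorphism from $\mathcal U_D$ to $\mathcal U_{D'}$.*
2. *Every homomorphism from $p$ to $E$ extends to a match that sends the same variables to constants as $h'$. If $H=H_K$, this match is relevant.*
3. *For every match $h$, the set $S$ of variables sent to elements of $E$ is convex. If $|S|\ge2$, then $S\subseteq H$, and $h$ restricts to a colour-preserving homomorphism from $p|_S$ to $E$.*

**Coordinates.** We build instances as follows. Take a finite set $Y$ of *coordinates*. For each $y\in Y$, take a non-empty connected set $V_y\subseteq H$ that is closed under predecessors along declared arrows. Variables in $V_y$ are said to *know* $y$. Let $Y_v$ be the set of coordinates known to $v$, and let $Y_\beta=Y_u\cup Y_v$ for $\beta=r(u,v)$.

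Given a set $\Omega_\beta$ of assignments on $Y_\beta$ for each atom $\beta=r(u,v)$ of $p$, let $E$ consist of the facts
$$r\big(\langle u,\omega|_{Y_u}\rangle,\langle v,\omega|_{Y_v}\rangle\big),\qquad\omega\in\Omega_\beta.$$
An arrow $u\to v$ implies $Y_v\subseteq Y_u$, so successors along arrows are unique. Since each $V_y$ is connected, homomorphisms from $p$ to $E$ correspond to assignments on $Y$ whose restriction to each $Y_\beta$ lies in $\Omega_\beta$.

If the hypergraph of the obstruction is cyclic, then these constructions refute (HC); see Appendix C. So assume that it is acyclic but becomes cyclic when $K^+$ is added. Let $H=H_K$.

**Finding a star.** The graph that joins variables lying in a common edge has a chordless path $y_0,\dots,y_\ell$ with $\ell\ge2$, whose ends are in $K^+$ and whose inner vertices are not (Bagan, Durand, and Grandjean 2007). Let $X$ be the component of $p-K^+$ that contains $y_1$. Let $W\subseteq K^+$ be the set of its neighbours in $p$. As $K^+$ is closed under arrows, $X$ is closed under predecessors.

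If $\beta^+$ contains a variable outside $K^+$, then $\beta$ meets the component of that variable. It follows that all inner $y_i$ lie in $X$. It also follows that an atom $\beta$ with $y_0,y_1\in\beta^+$ lies within $X\cup W$. A path of arrows from $\beta$ to $y_0$ must then meet $W$, so $y_0\in w_1^+$ for some $w_1\in W$. Likewise $y_\ell\in w_2^+$ for some $w_2\in W$. No edge contains both $w_1$ and $w_2$, since it would contain $y_0$ and $y_\ell$.

In Case 1, put $k=2$. In Case 2, let $W=\{w_1,\dots,w_k\}$. We refute (Star$_k$) from an algorithm for $Q$.

Given $M_1,\dots,M_k$, use the coordinates $b,a_1,\dots,a_k$, with $V_b=X$ and $V_{a_i}=\{v\mid w_i\in v^+\}$. Let $\Omega_\beta$ be the projection of $J$ to $Y_\beta$. No $Y_\beta$ contains both $a_1$ and $a_2$. Hence each $\Omega_\beta$ is a projection of $J_1$ or $J_2$, and $E$ can be built in time $O(L)$. Every element of $E$ stems from a tuple of $J$, which supplies all required successors. So $E$ is an instance.

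A constant of $D$ *displays* $f$ if it is $\langle v,f\rangle$ or lies in the tree attached to $\langle v,f\rangle$. An answer displays the union of what its constants display. Any given assignment is displayed by boundedly many answers.

**Claim.** *Every tuple of the star join is displayed by some answer. Every answer displays the restriction of a tuple of $J$ to a proper subset of the coordinates.*

The claim finishes the proof. An answer that omits some $a_j$ displays a restriction of a tuple of $J_j$, so there are $O(L)$ such answers. Every other answer displays exactly a tuple of the star join, and each such tuple is displayed boundedly often. An enumeration of the answers therefore finds $j$ distinct tuples of the star join, or terminates, within time $O(L+j)$. Buffering refutes (Star$_k$).

*Proof of the claim.* A tuple of $J$ gives a homomorphism from $p$ to $E$, and hence an answer by Lemma 6(2). Each $a_i$ is known to some variable in $K$, because $w_i\in K^+$. No variable in $K$ knows $b$. This proves the first statement.

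For the second, take a match $h$ into $\mathcal M_D$ that yields the answer, and let $S$ be as in Lemma 6(3). If $|S|\le1$, then all constants of the answer lie in the tree of a single element of $E$. This element stems from a tuple of $J$ and omits $a_1$ or $a_2$.

So let $|S|\ge2$, and write $h(v)=\langle v,f_v\rangle$ for $v\in S$. By convexity, each $V_y\cap S$ is connected or empty, so the $f_v$ combine into one assignment $f$. The answer displays a restriction of $f$.

In Case 2, $S$ is closed under declared arrows. Indeed, let $u\in S$ and let $R(u,v)$ give an arrow. Then $h(u)$ has an $R$-successor in $E$. It has no other $R$-successor in the model $\mathcal M_D$, because the restriction is unqualified.

*Step 1: $f$ extends to a tuple of $J$.* Suppose first that $S$ meets $X$, and let $a_i$ be known in $S$. The set $V_{a_i}\cup X$ is connected. So it contains a simple path from $S\cap V_{a_i}$ to $S\cap X$, and this path lies in $S$. Some variable or atom on it knows both $a_i$ and $b$, whence $(f(a_i),f(b))\in M_i$. Since $f(b)$ appears in every relation, $f$ extends as required.

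Suppose now that $S$ misses $X$. We show that at most one $a_i$ is known in $S$, so that $f=f_v$ for some $v$.

- In Case 2, knowing $a_i$ and $a_j$ would put $w_i$ and $w_j$ into $S$, and with them a path through $X$.
- In Case 1, let $u,u'\in S$ know $a_1,a_2$, respectively. Take simple paths of arrows from $u$ to $w_1$ and from $u'$ to $w_2$. They are disjoint, because no variable knows both coordinates. They avoid $X$, because $X$ is closed under predecessors. Joining them through $X$ gives a simple path from $u$ to $u'$, which must lie in $S$.

Both contradict the assumption that $S$ misses $X$.

*Step 2: if $b$ is displayed, then some $a_i$ is not.* The answer variables in $S$ belong to $H\cap\bar x=K$, so they do not know $b$. Hence there is a branch $Z$ of $S$ at some $v\in S\cap X$ that contains an answer variable $z$ sent to a constant.

The branch $Z$ meets $K$. Otherwise $H\setminus Z$ would be convex and contain $K$, so $Z$ would be a branch of $H$. Since $\pi(h(v))=h'(v)$, we could replace $h'$ on $Z$ by $\pi\circ h$. The resulting match would agree with $h'$ on $K$ and also send $z$ to a constant, contradicting the relevance of $h'$.

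The path from $v$ to a variable in $Z\cap K$ lies in $H$ and leaves $X$ at some $w\in W\cap Z$. In Case 2 we have $w=w_i$ for some $i$. As $w_i\notin S$ and $S$ is closed under arrows, $a_i$ is not known in $S$, and so it is not displayed.

In Case 1, the situation cannot arise. By Lemma 5, the attached trees of walks stay within branches of $H$, so they use no role name of $p$. The atom joining $Z$ to $v$ belongs to $p$, and its end in $Z$ is not sent to $E$. That end is therefore sent to a null. By Lemma 4, so is $z$, a contradiction. ∎

## 4 Conclusion

The tractability of an OMQ with functional roles depends on the skeletons of its answers, and these depend on the whole ontology. Several questions remain open. Our dichotomies do not cover self-joins, RIs, disconnected queries, or qualified restrictions combined with a restricted data schema. For these, we only know that tameness is sufficient. We do not know whether (Star$_k$) follows from established assumptions for large $k$, nor whether it is needed when all functionality is global. Finally, constant memory for minimal partial answers remains open beyond the OMQs of Theorem 2.

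## A Universal Models

The existence of the trees $\mathcal T_t$ is standard (Eiter et al. 2012). Take the direct product of all countable models of $\mathcal O$ with a distinguished element satisfying $t$, one per isomorphism class. It is a model because $\mathcal O$ is a Horn theory, and the projections make it universal. Unravel it along walks that do not backtrack. Without RIs, one can unravel along single facts.

*Proof of Lemma 2.* Let $\mathsf{ch}(D)$ be the closure of $D$ under the following rules.

- **R1.** If $c$ has all concept names in a set $s$ and $\mathcal O\models\sqcap s\sqsubseteq A$, add $A(c)$.
- **R2.** From $R(c,d)$, $A(d)$ and $\exists R.A\sqsubseteq B\in\mathcal O$, add $B(c)$.
- **R3.** From $R(c,d)$ and $R\sqsubseteq S\in\mathcal O$, add $S(c,d)$.
- **R4.** Let $c$ have all names in a type $t$, and let $A\sqsubseteq({\le}1\,R\,B)\in\mathcal O$ with $A\in t$. Let the root of $\mathcal T_t$ have an $R$-successor $n$ in $B$. From $R(c,d)$ and $B(d)$, add $A'(d)$ for all concept names $A'$ of $n$, and add $S(c,d)$ for all roles $S$ from the root to $n$.

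These are finitely many Datalog rules. Each has at most one role atom in its body, and none makes new constants adjacent. So there are linearly many relevant ground instances, and $\mathsf{ch}(D)$ can be computed in linear time (Dowling and Gallier 1984). Without RIs no role fact is added, which gives Point 3.

The rules are sound. For R4, note that a homomorphism from $\mathcal T_t$ to a model that sends the root to $c$ must send $n$ to $d$. Soundness and the universality of the trees give Point 1.

A *clash* is a constant whose concept names are jointly unsatisfiable, or a violation of an at-most restriction within $\mathsf{ch}(D)$. By soundness, a satisfiable $D$ has no clash.

Conversely, suppose there is no clash. Obtain $\mathcal M_D$ from $\mathcal U_D$ as follows: delete a child $n$ of a constant $c$, with its descendants, whenever the premise of R4 holds for $t=\mathsf{tp}(c)$, this $n$, and some $d$. The remaining nulls have the same neighbourhoods as in their trees, so they satisfy $\mathcal O$. At a constant $c$ we check each form of inclusion.

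- Inclusions without existential or at-most restrictions on the right hold by R1–R3, by the absence of clashes, and because $\mathcal T_{\mathsf{tp}(c)}$ is a model.
- An existential restriction has a witness in $\mathcal T_{\mathsf{tp}(c)}$. If this witness was deleted, then R4 makes $d$ a witness.
- An at-most restriction is not violated by two constants, as there is no clash. It is not violated by two nulls, as the tree is a model. It is not violated by a constant and a null, as that null was deleted.

This proves Point 2. It also shows that $D$ is satisfiable if and only if there is no clash. ∎

## B Proofs for Sections 1 and 2

*Proof of Lemma 1.* Consider a join tree, with or without the edge $K^+$.

(a) Adding $u\to v$ adds the old set $v^+$ to exactly those edges that contain $u$. These edges form a subtree. It includes $\beta^+$ for an atom $\beta$ containing $u$ and $v$, and $\beta^+$ already contains $v^+$. So for each $w\in v^+$, the edges that now contain $w$ form the union of two intersecting subtrees.

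(b) First add the arrows $u\to v$ and $v\to u$. Then $u$ and $v$ lie in the same edges, and identifying them amounts to deleting one of them.

(c) If the fresh variable $y$ is joined to $v$, attach the edge $v^+\cup\{y\}$ to the edge $v^+$. ∎

*Proof of Lemma 3.* For each edge $e$ of the hypergraph, let $I_e$ be the set of homomorphisms from $p|_e$ to $E$. If $e=\beta^+$, then each of them is determined by its values on $\beta$ and can be found by following arrows in lookup tables. The same holds for $e=v^+$. So all $I_e$ can be computed in linear time. Their join is the set of homomorphisms from $p$ to $E$.

Take a join tree that includes $K^+$, root it at $K^+$, and let $e_1,\dots,e_n$ be the children of the root. Different subtrees share only variables from $K^+$, and all variables from $K^+$ in the $i$-th subtree belong to $e_i$. Bottom-up semijoins compute, in linear time, the projection $P_i$ of the join of the $i$-th subtree to $e_i\cap K^+$. Then $P=P_1\bowtie\dots\bowtie P_n$.

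The sets $e_i\cap K^+$ form an acyclic hypergraph. Indeed, the restriction of the original hypergraph to $K^+$ is acyclic, and each of its edges is contained in one of these sets. An acyclic join without projection can be enumerated in $\mathsf{CD{\circ}Lin}$ (Bagan, Durand, and Grandjean 2007). Given values for $K$, we follow the arrows to obtain values for $K^+$ and look up their restrictions in the $P_i$.

For the second part, repeat the semijoins in the $i$-th subtree once for each of its variables $v$, with $v$ restricted to $G_v$. Let $P_i'$ be the union of the results. The subtrees are independent once $K^+$ is assigned, so the required set is the join of the sets $P_i\setminus P_i'$. ∎

*The hypothesis of Theorem 2.* Let $Q$ be plain with an $\mathcal{ELIF}$ ontology. Suppose that the hypergraph of $q^+$ is acyclic and remains so when the edge $\bar x$ is added, as LP23 require. Let $K$ occur. If $H_K=\emptyset$, then $q$ is a tree, and $q^+(K^+)$ is good by Lemma 1.

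Otherwise, delete all variables outside $H_K$. By convexity, this leaves the hypergraph of $q|_{H_K}$, up to edges contained in others. The edge $\bar x$ becomes $K$. In a join tree, each $u\in K$ also lies in a neighbour of the edge $K$, and that neighbour contains $u^+$. So we may enlarge $K$ to $K^+$. Lemma 1(c) and (a) now show that $q^+(K^+)$ is good. ∎

## C Proofs for Section 3

We use the following observation. Let $\pi$ be a homomorphism from a database $D$ to $\mathsf{ch}(D')$, where $D'$ is satisfiable. Since the rules are Datalog rules, $\pi$ is also a homomorphism from $\mathsf{ch}(D)$ to $\mathsf{ch}(D')$. If $D$ is satisfiable, then $\pi$ extends to a homomorphism from $\mathcal U_D$ to $\mathcal U_{D'}$, because $\mathcal T_t$ maps to $\mathcal T_{t'}$, root to root, whenever $t\subseteq t'$.

*Proof of Lemma 5.* Let $S'$ be the set of variables that $h'$ sends to constants. Let $D''$ consist of the role atoms of $q|_{S'}$ and the facts $A(v)$ for $v\in S'$ and $A\in\mathsf{tp}(h'(v))$. Its role names appear in $D'$, and its concept names appear in $\mathcal O$ or in $D'$. So it is a $\Sigma$-database.

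By the observation, applied to $h'$, the rules add nothing to $D''$. There is no clash, since each constant has at most one $R$-successor for each role $R$.

Let $h''$ be the identity on $S'$, and let it copy $h'$ on the branches of $S'$. This is a match with the same set $K$ and the same types. A match that agrees with $h''$ on $K$ and sends a further answer variable to a constant would map to a match in $\mathcal U_{D'}$ that improves on $h'$. So $h''$ is relevant, and it is an obstruction. ∎

*Proof of Lemma 6.* Let $m$ be $|\mathsf{var}(q)|$ plus the number of rounds of parallel rule applications needed to compute $\mathsf{ch}(D')$. By Lemma 2(3), $\pi$ is a homomorphism from $D$ to $D'$. So $D$ is a $\Sigma$-database, and the concept names of each $d$ in $\mathsf{ch}(D)$ belong to $\mathsf{tp}(\pi(d))$. In particular, they are jointly satisfiable.

Suppose that $R$-successors $d_1\ne d_2$ of some $d$ violate an at-most restriction. Then $\pi(d_1)=\pi(d_2)$, since $\mathsf{ch}(D')$ has no clash. By the conditions on walks, this forces $d,d_1,d_2$ to lie in $E$. The corresponding atom of $p$ then gives a declared arrow, which contradicts the definition of an instance. Hence $D$ is satisfiable, and Point 1 follows from the observation.

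Give the elements of $E$ depth $0$. For every element $d$ of depth less than $m$ and every fact $R(\pi(d),c)\in D'$, the element $d$ has an $R$-successor with image $c$. Without RIs, each rule derives a concept name of an element from its own names and those of at most one neighbour, joined to it by a single fact. By induction on $i$, an element of depth at most $m-i$ therefore obtains all names that its image has after $i$ rounds. So elements of depth at most $|\mathsf{var}(q)|$ have the same type as their images.

For Point 2, let $g$ be a homomorphism from $p$ to $E$. It preserves colours, so it satisfies the concept atoms on $H$. Extend it along the branches of $H$ by following $h'$. Where $h'$ moves to a constant, choose a successor with that image under $\pi$. Where $h'$ enters the nulls, it stays there by Lemma 4, and we use the same nodes in the tree of the current element.

If $H=H_K$, the resulting match is relevant. Otherwise some match would agree with it on $K$ and send a further answer variable to a constant, and composing that match with $\pi$ would improve on $h'$.

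For Point 3, apply Lemma 4 with $C$ the set of elements of $E$. If $|S|\ge2$, then every variable of $S$ occurs in a role atom within $S$. This atom is sent to a fact of $E$. Since $q$ is self-join free, the atom belongs to $p$ and the colours agree. ∎

*The cyclic case of Theorem 4.* Suppose that the hypergraph of the obstruction is cyclic. Let $H=H_\emptyset$. The hypergraph of $q|_H$ with the declared arrows is also cyclic, by Lemma 1(c) and (a). In particular, $|H|\ge3$.

Every convex set contains $H$. So by Lemma 6(2) and (3), $Q$ has an answer on $D(E)$ if and only if $p$ maps to $E$. An algorithm in $\mathsf{DelayC_{lin}}$ decides this in linear time.

In the graph that joins variables lying in a common edge, there is a clique contained in no edge, or a chordless cycle of length at least four (Beeri et al. 1983). We take its variables as the coordinates $Y$, with $V_y=\{v\mid y\in v^+\}$. Then $Y_\beta=\beta^+\cap Y$.

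*A clique.* Choose it minimal, of size $k+1\ge3$. Then no $Y_\beta$ equals $Y$, and every $k$-subset of $Y$ is some $Y_\beta$. Let a $k$-uniform hypergraph be given. For each $\beta$, choose a $k$-set $I$ with $Y_\beta\subseteq I\subseteq Y$. Let $\Omega_\beta$ consist of the restrictions to $Y_\beta$ of all bijections from $I$ to hyperedges. Homomorphisms from $p$ to $E$ then correspond to hypercliques of size $k+1$.

*A cycle $y_0,\dots,y_\ell$.* Every $Y_\beta$ is contained in a consecutive pair, and every consecutive pair is some $Y_\beta$. Let a graph without isolated vertices be given. On the pairs $\{y_\ell,y_0\}$, $\{y_0,y_1\}$ and $\{y_1,y_2\}$, allow its edges. On the other consecutive pairs, require equal vertices. On smaller sets, allow all assignments. Homomorphisms from $p$ to $E$ then correspond to triangles.

In both cases $E$ has size linear in the number of edges. Repeatedly delete elements that lack a required successor. This takes linear time and preserves all homomorphisms. It leaves either nothing, in which case we reject, or an instance. So (HC) fails. ∎

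*Proof of Proposition 2.* Given an obstruction, apply Lemma 6 with $H=H_K$ and with $p$ itself as the instance. This gives an obstruction on a database that consists of $p$ with trees attached, and so has treewidth at most $|\mathsf{var}(q)|$.

The rules R1–R4 are monadic in the absence of RIs, so types are definable in monadic second-order logic. Over the types, the absence of clashes and the existence of an obstruction are first-order properties. To express them, we distinguish the finitely many choices of the variables sent to constants, and we use tables recording which branches can be matched in which $\mathcal T_t$.

The rules and the tables amount to CQ entailment over databases with one constant, which is decidable (Eiter et al. 2008). Satisfiability of monadic second-order sentences over finite structures of bounded treewidth is decidable as well (Courcelle 1990). ∎

*Proof of Proposition 3.* Let $q(x_1,\dots,x_k)=B(u)\wedge\bigwedge_i r_i(x_i,u)$ and $\Sigma=\{r_i,A_i\mid i\le k\}$. Let $\mathcal O$ be the normal form of
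$$A_i\sqsubseteq({\le}1\,r_i\,\top),\qquad\exists r_i^-.A_i\sqsubseteq B_i,\qquad B_1\sqcap\dots\sqcap B_k\sqsubseteq B.$$
Take a constant that has, for each $i$, one $r_i$-predecessor in $A_i$ and another without concept facts. The match that uses the latter predecessors has no declared arrows, so it is an obstruction.

On any input, the answers form the star join of the relations $r_i$, restricted to the constants $b$ at which $B$ is derived. Choose $j$ with $|J_j|\ge L/k$. For each such $b$, choose an $r_j$-predecessor of $b$ in $A_j$. These predecessors are distinct for distinct $b$. Combining each of them with arbitrary predecessors of $b$ in the other positions gives $|J_j|$ distinct answers, which can be listed with constant delay.

Suppose that (Star$_k$) fails. While listing these answers, carry out the $O(L)$ preprocessing for the star join. Then enumerate the star join. Each answer is found at most twice, so buffering gives an algorithm in $\mathsf{DelayC_{lin}}$. ∎
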